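\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Glog}{\mathbb G_{\log}}
\newcommand{\Mbar}{\overline{\mathcal M}}\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}\newcommand{\E}{\mathcal E}\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}\renewcommand{\O}{\mathcal O}
\newcommand{\bv}{\mathbf v}\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}\newcommand{\gen}[1]{\langle #1\rangle}
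\newcommand{\CH}{\mathrm{CH}}\newcommand{\logCH}{\mathrm{logCH}}
\newcommand{\DR}{\mathrm{logDR}}\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\ft}{\mathrm{ft}}\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Cont}{\mathrm{Cont}}\newcommand{\Aut}{\operatorname{Aut}}

\title[MCF for symplectic cluster varieties]{Multiple cover formulas for Looijenga pairs and symplectic cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a multiple cover formula for the correlated logarithmic Gromov--Witten cycles of every Looijenga pair and, in every even dimension, of log Calabi--Yau compactifications of cluster varieties with a unimodular symplectic form. The formula holds in the Chow ring of the moduli space of curves, for all genera, contact orders and insertions. The surface case was predicted by Blomme, Carocci and Urundolil Kumaran \cite{BCUK}. The proof uses a torus action on the degeneration of Gross--Pandharipande--Siebert, a new formula for the fixed loci in terms of logarithmic double ramification cycles, and the toric theorem of \cite{BCUK}.
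\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Symplectic forms and multiple cover formulas}

\subsubsection{Compact surfaces}
A multiple cover formula (MCF) expresses the Gromov--Witten invariants of a divisible class as a sum, over its divisors, of primitive invariants. Such formulas were conjectured for K3 surfaces in \cite{OP16} and for abelian surfaces in \cite{O22}. Blomme and Carocci \cite{BC} prove the abelian case by degeneration. Oberdieck and Pandharipande \cite{OP26} derive both descendent formulas from a conjectural GW/PT correspondence in families. They also point out that the exponent in the formula is the codimension of the Gromov--Witten cycle in $\Mbar_{g,n}$.

\subsubsection{Log Calabi--Yau pairs}
The proof in \cite{BC} rests on an MCF for $E\times\PP^1$ relative to two fibers, with $E$ an elliptic curve. There the moduli space splits according to a torsion invariant of the contact points, the \emph{correlator}, and the formula compares the pieces. This led Blomme and Carocci to expect an MCF for all log Calabi--Yau surfaces.

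Two other cases support this expectation. For $\PP^2$ relative to a smooth cubic, in genus $0$ with one contact point, the statement is Takahashi's conjecture \cite{Tak}, proved by Bousseau \cite{Bou}. For toric surfaces it is proved in \cite{BCUK}. The latter paper predicts a formula for all Looijenga pairs, that is, rational surfaces with an anticanonical cycle, and identifies it as the missing local input for K3 surfaces. It also suggests that similar formulas may exist in higher dimension.

We prove the prediction for Looijenga pairs. We also show that the formula persists in every even dimension, on cluster varieties with a unimodular symplectic form.

\subsubsection{Proof techniques}
For a toric target the moduli space of maps is an intersection of double ramification loci, and the correlator is a Weil pairing \cite{RUK,BCUK}. Both descriptions fail after one non-toric blow-up. The degeneration of \cite{GPS} repairs this for rational curves, where only multiple covers of a few fibers appear in the non-toric components. With an arbitrary class from $\Mbar_{g,n}$, those components carry curves of every genus and degree. Controlling them is the main work of this paper.

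\subsection{Symplectic cluster pairs and correlation}\label{sec:setting}

\subsubsection{The targets}
We work over $\CC$, and Chow groups have rational coefficients. Let $N$ be a lattice of rank $2r$ with a unimodular skew form $\omega$. For $v\in N$ put $v^*=\omega(v,\cdot)\in N^\vee$. Choose primitive vectors $\rho_1,\dots,\rho_s\in N$ and constants $c_i\in\CC^*$, with $c_i\ne c_j$ if $i\neq j$ and $\rho_i=\rho_j$. Choose a smooth projective fan in $N_\RR$ such that
\begin{itemize}
\item each $\rho_i$ spans a ray, and no cone contains two distinct such rays;
\item each hyperplane $\ker\rho_i^*$ is a union of cones.
\end{itemize}
Let $\overline Y$ be the toric variety. The character $z_i=\chi^{\rho_i^*}$ is a morphism $\overline Y\to\PP^1$, and the subvarieties $H_i=D_{\rho_i}\cap\{z_i=c_i\}$ are smooth and disjoint. Let $Y$ be their blow-up, $E_i$ the exceptional divisors, and $D$ the strict transform of the toric boundary. The form $\omega$ defines a nondegenerate logarithmic $2$-form on $(Y,D)$. We call $(Y,D)$ a \emph{symplectic cluster pair}.

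Cluster varieties have this form up to codimension two \cite{GHKb}. For example, every quiver gives such a pair by adding principal coefficients. Every Looijenga pair becomes one after corner blow-ups and a deformation \cite{GHK}.

\subsubsection{Correlation}
A \emph{degree} is a tuple $\Delta=(v_1,\dots,v_n;a_1,\dots,a_s)\in N^n\times\ZZ^s$ with $\sum v_j+\sum a_i\rho_i=0$. Let $\M_g(Y,\Delta)$ be the space of stable log maps \cite{GS,AC} of genus $g$, with contact order $v_j$ at the marking $p_j$ and intersection number $a_i$ with $E_i$. Interior markings have $v_j=0$. We assume $n\ge1$ and $2g-2+n>0$.

Choose $q\colon N\to\ZZ/2$ with $q(v+w)=q(v)+q(w)+\omega(v,w)$, and put
\[\epsilon(\Delta)=\sum_j q(v_j)+\sum_i a_i\,q(\rho_i),\qquad |a|=\sum_i a_i .\]
The parity $\epsilon(\Delta)$ does not depend on $q$. For a map $f$ of degree $d\Delta$, the function $f^*\chi^{v_j^*}$ has order zero at $p_j$. We define the \emph{correlator} $\theta(f)$ by
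\begin{equation}\label{eq:theta}
\mu_\Delta(f)=\prod_j (f^*\chi^{v_j^*})(p_j)\prod_i c_i^{a_i},\qquad
\theta(f)=(-1)^{d\epsilon(\Delta)+(d-1)|a|}\,\mu_\Delta(f).
\end{equation}
It lies in the group $\bmu_d$ of $d$-th roots of unity (Corollary \ref{coro:root}). Hence $\M_g(Y,d\Delta)$ splits into open and closed parts $\M_g^\theta(Y,d\Delta)$.

An \emph{insertion} is a product $\gamma=\prod\ev_j^*\gamma_j$, where $\gamma_j$ is a homogeneous Chow class on the stratum of $Y$ determined by $v_j$. With $\ft$ the forgetful map, the \emph{correlated cycle} is
\[\gen{\gamma}^\theta_{g,d\Delta}=\ft_*\big(\gamma\cap\vir{\M^\theta_g(Y,d\Delta)}\big)\in\CH^k(\Mbar_{g,n}),\qquad k=2r(g-1)+\deg\gamma .\]
The sum over $\theta$ is the usual cycle $\gen{\gamma}_{g,d\Delta}$.

\subsection{Strategy}

\subsubsection{Strategy I: characters}
We evaluate the group algebra element $\sum_\theta\gen{\gamma}^\theta(\theta)$ on characters of $\bmu_d$. The MCF then becomes one identity, which compares the degrees $d\Delta$ and $\Delta$.

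\subsubsection{Strategy II: localization}
The degeneration to the normal cones of the $D_{\rho_i}$, used in \cite{GPS} for surfaces and in \cite{AG} in general, carries a $\Gm$-action preserving the symplectic form. We localize on it. A fixed map consists of maps to logarithmic tori joined by chains of orbits, and crossing an orbit acts on coordinates by a cluster mutation or a projection. Each fixed locus then contributes a product of logarithmic double ramification cycles and a piecewise polynomial. The last step extends the rigid-to-rubber method of \cite{RUK}.

\subsubsection{Strategy III: scaling}
As in \cite{BC}, the formula is proved one diagram at a time. If the slopes of a diagram are not all divisible by $d$, a monodromy argument makes its character sum vanish. If they are, the toric theorem applies at each vertex, and the piecewise polynomial scales by the correct power of $d$.

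\subsection{Results}

\begin{theom}[\textbf{\ref{theo:main}, MCF for symplectic cluster pairs}]
Let $(Y,D)$ be a symplectic cluster pair of dimension $2r$, and let $k=2r(g-1)+\deg\gamma$. The cycle $\gen{\gamma}^\theta_{g,d\Delta}$ depends on $\theta$ only through its order, and
\[\gen{\gamma}^\theta_{g,d\Delta}=\sum_{l\mid d,\ \theta^{d/l}=1} l^{\,k}\,\gen{\gamma}^{\prim}_{g,(d/l)\Delta}\quad\text{in }\CH^k(\Mbar_{g,n}),\]
where $\prim$ stands for any correlator of order $d/l$.
\end{theom}

After pairing with a class $\alpha$ of complementary degree, the exponent is $3g-3+n-\deg\alpha$, as for abelian surfaces.

\begin{theom}[\textbf{\ref{theo:looijenga}, MCF for Looijenga pairs}]
The same formula holds for every Looijenga pair, with $k=2g-2+\deg\gamma$.
\end{theom}

In both cases the correlated cycles are determined by the usual ones and are tautological (Corollary \ref{coro:taut}).

\subsection{Limits and future directions}
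We do not prove the MCF for K3 surfaces or other compact holomorphic symplectic varieties, and we do not treat smooth anticanonical divisors. Unimodularity of $\omega$ is used at the vertices and in the monodromy argument. We do not know the correct formula at primes dividing the discriminant of a general form.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:algebra} contains the reformulation by characters, the toric input and a scaling lemma.
\item Section \ref{sec:degeneration} describes the degeneration and its fixed maps.
\item Section \ref{sec:localization} proves the localization formula.
\item Section \ref{sec:mcf} proves the MCF and illustrates it on the nodal cubic.
\end{itemize}

\section{Cycles with group algebra values}\label{sec:algebra}

\subsection{Multiple cover formulas and characters}

\begin{lem}\label{lem:fourier}
Let $V$ be a $\QQ$-vector space and $k\in\ZZ$. For $d\ge1$ let $F(d)=\sum_{\theta\in\bmu_d}F^\theta(d)\,(\theta)$ with $F^\theta(d)\in V$, and put $|F(d)|=\sum_\theta F^\theta(d)$. Assume that every character $\eta$ of $\bmu_d$, of order $m$, satisfies
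\[\eta(F(d))=m^k\,|F(d/m)|\quad\text{in }V\otimes\CC .\]
Then $F^\theta(d)$ depends only on the order of $\theta$, and $F^\theta(d)=\sum_{l\mid d,\ \theta^{d/l}=1}l^kF^{\prim}(d/l)$.
\end{lem}

\begin{proof}
Define $P(d)\in V$ recursively by $|F(d)|=\sum_{l\mid d}l^k\,(d/l)\,P(d/l)$, and put
\[G(d)=\sum_{l\mid d}l^kP(d/l)\sum_{\theta\in\bmu_{d/l}}(\theta).\]
A character of order $m$ is trivial on $\bmu_{d/l}$ exactly when $m\mid l$. So $\eta(G(d))=m^k|F(d/m)|$, and $F=G$. The coefficient of a primitive root in $G(d)$ is $P(d)$.
\end{proof}

\subsection{Maps to logarithmic tori}\label{sec:toric}
Log schemes are fine and saturated. We write $\alpha\colon M_S\to\O_S$ for the structure map and $\Glog(S)=H^0(S,M_S^\gp)$. For a lattice $\Lambda$ put $\Lambda_{\log}=\Lambda\otimes\Glog$. Subdivisions may include root constructions. They preserve virtual classes under push-forward \cite{AW}. We refer to \cite{HS,MR} for logarithmic Chow rings and piecewise polynomials.

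Let $(\Lambda,\omega)$ be a unimodular symplectic lattice, possibly zero, and let $\bv=(v_1,\dots,v_n)\in\Lambda^n$ have sum zero. Stable log curves of genus $g$ with a map to $\Lambda_{\log}$ of slopes $\bv$ form a $\Lambda_{\log}$-torsor over the rubber space $R(\bv)$. The virtual class of $R(\bv)$ defines
\[\DR(\bv)\in\logCH^{\,g\cdot\operatorname{rk}\Lambda}(\Mbar_{g,n}),\]
and the virtual class of the torsor is its pull-back \cite{RUK}. The space $R(\bv)$ and its class are multiplicative under direct sums of lattices \cite{HS,MR}.

In a local coordinate $x$ at $p_j$, a map has a leading term $\lambda_jx^{v_j}$ with $\lambda_j\in\Lambda_{\log}(S)$. The element $\chi^{v_j^*}(\lambda_j)$ does not depend on $x$. Weil reciprocity, applied on each component, gives
\begin{equation}\label{eq:weil}
\mu_\bv:=\prod_j\chi^{v_j^*}(\lambda_j)=(-1)^{\epsilon(\bv)},\qquad \epsilon(\bv)=\sum_jq(v_j),
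\end{equation}
at every point of $R(\bv)$. So $\theta=(-1)^{d\epsilon(\bv)}\mu_\bv$ is a $\bmu_d$-valued function on $R(d\bv)$. It splits $\DR(d\bv)$ into classes $\DR^\theta(d\bv)$.

When $\Lambda=\ZZ^2$, the function $\theta$ is, up to inversion, the Weil pairing of the two $d$-torsion bundles defined by $\bv$. See \cite{Howe} for smooth curves and \cite[Section 4]{BCUK} for log curves. We use the following result.

\begin{theo}[{\cite[Section 5]{BCUK}}]\label{theo:BCUK}
For $\Lambda=\ZZ^2$, the class $\DR^\theta(d\bv)$ depends only on the order of $\theta$, and
\[\DR^\theta(d\bv)=\sum_{l\mid d,\ \theta^{d/l}=1}l^{2g}\,\DR^{\prim}\big((d/l)\bv\big)\quad\text{in }\logCH^{2g}(\Mbar_{g,n}).\]
\end{theo}

On any Chow group, let $\Psi^d$ denote multiplication by $d^i$ in codimension $i$.

\begin{coro}\label{coro:toric}
For any unimodular $\Lambda$ and any faithful character $\eta$ of $\bmu_d$,
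\[\sum_\theta\eta(\theta)\,\DR^\theta(d\bv)=\Psi^d\,\DR(\bv).\]
\end{coro}

\begin{proof}
In rank two, only the term $l=d$ of Theorem \ref{theo:BCUK} survives the sum over $\theta$. In general $\Lambda$ is an orthogonal sum of planes, and $\theta$ is the product of their correlators. Both sides are therefore products over the planes.
\end{proof}

\subsection{Scaling piecewise polynomials}
Let $B$ be a product of moduli spaces of stable curves, with cone stack $\Sigma_B$. Take line bundles $\mathbf L=(L_1,\dots,L_b)$ and $\mathbf K=(K_1,\dots,K_e)$ on $B$. Let
\[p\colon Q(\mathbf L,\mathbf K)\to B\]
be the product of the associated $\Glog$-torsors and of one more copy of $\Glog$, with coordinate $t$. Let $\Gm$ scale $t$, with equivariant parameter $\hbar$. We let $\Psi^d$ fix $\hbar$.

A piecewise polynomial $\Phi(\tau,y,\ell,t)$ on $\Sigma_B\times\RR^b\times\RR^e\times\RR$ defines an equivariant class on a subdivision of $Q(\mathbf L,\mathbf K)$. It has a push-forward $p_*\Phi\in\logCH(B)[\hbar]$.

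\begin{lem}\label{lem:scaling}
Regard $\Phi^{(d)}(\tau,y,\ell,t)=\Phi(d\tau,y,d\ell,t)$ as a class on $Q(\mathbf L^{\otimes d},\mathbf K)$. Then $p_*\Phi^{(d)}=d^e\,\Psi^d(p_*\Phi)$.
\end{lem}

\begin{proof}
Choose simplicial subdivisions compatible with $p$ and $\Phi$. The map $p$ is then pulled back from a proper map of toric stacks. By Brion's formula \cite{Bri},
\[p_*\Phi=I_\Phi\big(\tau,c_1(\mathbf L),c_1(\mathbf K),\hbar\big),\]
where $I_\Phi$ is piecewise polynomial in $\tau$ and polynomial in the other variables. Over a maximal cone $\sigma$ of the base,
\[I_\Phi=\sum_{\sigma'}\Phi|_{\sigma'}\cdot\frac{m_{\sigma'}}{m_\sigma},\]
the sum being over the maximal cones $\sigma'$ mapping into $\sigma$. Here $m_\sigma=1/(|\det(u_i)|\prod u_i^\vee)$, for any generators $u_i$ of $\sigma$ with dual basis $u_i^\vee$.

A linear automorphism $A$ satisfies $m_{A^{-1}\sigma}=|\det A|\;m_\sigma\circ A$. The map $(\tau,y,\ell,t)\mapsto(d\tau,y,d\ell,t)$ has determinant $d^e$ on the fibers. Hence
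\[I_{\Phi^{(d)}}(\tau,y,\ell,t)=d^eI_\Phi(d\tau,y,d\ell,t).\]
Substituting $y=d\,c_1(\mathbf L)$ and $\ell=c_1(\mathbf K)$ multiplies every class from the base by $d$ to the power of its codimension.
\end{proof}

\section{An equivariant degeneration}\label{sec:degeneration}

\subsection{The family and its charts}\label{sec:charts}
From now on $\rho$ runs over the distinct vectors among the $\rho_i$. For each $\rho$ fix $\rho'$ with $\omega(\rho,\rho')=1$, and write
\[N=\ZZ\rho\oplus\ZZ\rho'\oplus\Lambda_\rho\]
with $\Lambda_\rho$ orthogonal to $\rho$ and $\rho'$. The lattice $\Lambda_\rho$ is unimodular. Put
\[z=\chi^{\rho^*},\qquad F_\rho(z)=\prod_{\rho_i=\rho}(1-z/c_i)=1+\dots+C_\rho z^{k_\rho}.\]

Let $t$ be the coordinate on $\PP^1$. Blow up $\overline Y\times\PP^1$ along all the $D_\rho\times\{0\}$, and let $\D_\rho$ denote the strict transform of $D_\rho\times\PP^1$. Then blow up the loci $\D_{\rho_i}\cap\{z_i=c_i\}$. Call the result $\Y$, the last exceptional divisors $\E_i$, and the strict transforms of $\{z_i=c_i\}$ the divisors $\Z_i$.

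We give $\Y$ the log structure of the fiber over $0$ and of the strict transform of the horizontal boundary. Then $\Y\to(\PP^1,0)$ is log smooth, and each fiber over $t\ne0$ is $(Y,D)$. The scaling of $t$ lifts to $\Y$ and is trivial on the fiber over $\infty$.

Near $\E_i\cap\Z_i$ there are coordinates $y,y'$ of weights $\mp1$ with
\begin{equation}\label{eq:node}
yy'=z-c_i,\qquad \E_i=\{y=0\},\qquad \Z_i=\{y'=0\}.
\end{equation}
Since $d\log y\wedge dz=dy\wedge dy'$, the relative log tangent bundle $T$ of $\Y$ has an invariant symplectic form.

The special fiber is the union of $\overline Y$ and of blown-up $\PP^1$-bundles over the $D_\rho$. It has three kinds of fixed components. Each has a \emph{chart}: a lattice of invariant sections of $M^\gp$ which, together with $t$, are toric coordinates for its log structure.
\begin{itemize}
\item The \emph{lower} component $\overline Y$ has lattice $N$ and coordinates $\chi^m$.
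\item The \emph{upper} component $\D_\rho\cap\Y_0\simeq D_\rho$ has lattice $N$ and the mutated coordinates $\chi^mF_\rho(z)^{-\langle m,\rho\rangle}$.
\item The \emph{nodal} component $\E_i\cap\Z_i\cap\Y_0\simeq H_i$ has lattice $\Lambda_{\rho_i}$. Along it $T=(\Lambda_{\rho_i}\otimes\O)\oplus L\oplus L^{-1}$, where $L=\O(\E_i)$ has nonzero weight.
\end{itemize}
Along the lower and upper components, the chart trivializes $T$ with weight zero.

Let $\varphi_\rho\colon N_\RR\to\RR_{\ge0}$ be the piecewise linear function of $D_\rho\subset\overline Y$. In the slice at height $t$ of the tropicalization of $\Y$, the three kinds of components correspond to the regions
\begin{equation}\label{eq:regions}
\{\varphi_\rho<t\text{ for all }\rho\},\qquad\{\varphi_\rho>t\},\qquad\{\varphi_\rho=t\}\cap\ker\rho^* .
\end{equation}

\subsection{Fixed maps}
Fix $g$ and $\Delta$, and let $\M=\M_g(\Y/\PP^1,\Delta)$. This stack is proper over $\PP^1$ and finite over the space of ordinary stable maps \cite{GS}. So a point is fixed exactly when its underlying map is fixed.

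As usual in localization, the source of a fixed map over $t=0$ is a union of \emph{vertices} and \emph{orbits}. A vertex is a connected subcurve, or a point, mapping to a fixed component. An orbit is one of the following.
\begin{itemize}
\item A \emph{tail} is a cover, totally ramified at both ends, of a fixed line contained in $\Z_i$ or $\E_i$. It joins a nodal vertex to a lower or upper vertex, called its \emph{outer} vertex.
\item A \emph{crossing} is such a cover of a fiber joining the lower and upper components. We include its limit over $z=c_i$, which consists of two tails of equal degree meeting at a node. The smoothing of this node has weight zero, and we do not count it as a vertex. We call such a crossing \emph{broken}.
\end{itemize}
The nodes separating vertices from orbits have nonzero weight, so they persist over the fixed substack.

A tail may end at a smooth unmarked point. We call this point a \emph{free end}, and mark it temporarily. By balancing, a map to a logarithmic torus has no nonconstant rational tail. So each vertex is either stable, and we call it a \emph{core}, or has genus $0$ and two special points, and we call it a \emph{segment}. Point vertices count as segments.

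There is at least one core. The orbits and segments form \emph{chains}. Each chain either joins two half-edges of cores and is an \emph{edge}, or joins a core to a marking or a free end.

In its chart, a core is a map to a logarithmic torus. Orient each chain away from a core half-edge, and extend a coordinate at that half-edge to a section $x$ of $M^\gp$ of slope one along the chain. In its chart, each segment is a monomial $\lambda x^v$. The cores at the ends of the chain have leading terms of the same form.

\begin{lem}\label{lem:orbits}
Over the fixed substack, the monomials $\lambda x^v$ and $\lambda'x^{v'}$ on the two sides of an orbit are related as follows. For a crossing, $\lambda x^v$ is on the lower side. For a tail, it is on the outer side. We view $\rho$ as a cocharacter.
\begin{enumerate}
\item For a crossing with $\omega(\rho,v)=0$: $v'=v$ and $\lambda'=\lambda\cdot\rho\big(F_\rho(z(\lambda))\big)^{-1}$.
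\item A crossing with $\omega(\rho,v)\ne0$ lies over $z=0$ or $z=\infty$. Over $0$ we have $(\lambda',v')=(\lambda,v)$. Over $\infty$,
\[v'=v-k_\rho\,\omega(\rho,v)\rho,\qquad \lambda'=\lambda\cdot\rho\big(C_\rho z(\lambda)^{k_\rho}\big)^{-1}.\]
\item For a tail ending on $H_i$: $\omega(\rho,v)=0$, $z(\lambda)=c_i$, and $(\lambda',v')$ is the projection of $(\lambda,v)$ to $\Lambda_\rho$.
\end{enumerate}
In (1), the relation includes a lift of $z(\lambda)$ to a log point of $(\PP^1;0,\infty,\{c_i\})$.
\end{lem}

\begin{proof}
Both charts are defined on an unbroken crossing, and a section of $M^\gp$ on it is a monomial. If $\omega(\rho,v)=0$, then $z$ is pulled back from the base, which gives (1). Otherwise $z$ has nonzero slope. As the orbit lies in a fiber of $z$, this must be the fiber over $0$ or $\infty$. There $F_\rho$ reduces to its initial term, which gives (2). On a tail $z=c_i$, and the $\Lambda_\rho$-coordinates are common to the two charts, which gives (3).

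Near a broken crossing of degree $w$, write the node as $x_1x_2=\alpha(\ell)$. Equivariance forces $y$ and $y'$ in \eqref{eq:node} to be $x_1^w$ and $x_2^w$, up to units from the base. So $z-c_i$ is a unit times $\alpha(\ell)^w$. This gives the lift in (1), and the relation follows from the definition of the upper chart.
\end{proof}

In each case the relation between $\lambda$ and $\lambda'$ defines a smooth subvariety $W$ of a product of two tori. It is a translate of a subtorus, or the product of a torus and a punctured line. Its closure in a sufficiently fine smooth toric compactification is transverse to the boundary. We write $W_{\log}$ for the corresponding logarithmic subspace. Note that \emph{$W$ does not change when $v$ and $v'$ are multiplied by $d$.}

\subsection{Diagrams}

\begin{defi}
The \emph{diagram} $\Gamma$ of a fixed map is the graph of its vertices and orbits, with the following decorations: the genus, markings and fixed component of each vertex; the outgoing slope $v_h$ of each half-edge, in the chart of its vertex; and the case of Lemma \ref{lem:orbits} for each orbit, including the side $0$ or $\infty$.
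\end{defi}

We use the same word for any balanced decorated graph whose slopes obey Lemma \ref{lem:orbits} and the equation \eqref{eq:ai} below. We write $e$ for the number of edges and $f$ for the number of free ends. Multiplying all slopes by $d$ gives a diagram $d\Gamma$ of degree $d\Delta$.

The degree of $z$ on the upper vertices over $D_\rho$ is
\begin{equation}\label{eq:delta}
\delta_\rho=-\sum\omega(\rho,v_h),
\end{equation}
summed over their half-edges and markings lying over $z=\infty$. Put $\delta=\sum_i\delta_{\rho_i}$.

For $v\in\ker\rho^*$, let $b(v)$ be its $\rho$-coordinate. The bundle $\O(\E_i)$ has degree $\delta_{\rho_i}$ on the upper vertices, and degree zero on the lower vertices and on the crossings. On the tails and nodal vertices its degree is read from the slopes of the $\rho$-coordinate. Thus
\begin{equation}\label{eq:ai}
a_i-\delta_{\rho_i}=\sum_{\text{tails on }H_i}b(v_h)-\sum_{p_j\text{ on }H_i}b(v_j),
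\end{equation}
where $h$ is the outer half-edge of the tail.

\section{Localization formula}\label{sec:localization}

\subsection{The model of a diagram}
Let $B_\Gamma$ be the product of the moduli spaces of stable curves attached to the cores. Let $Q_\Gamma$ be the stack over log schemes parametrizing:
\begin{itemize}
\item for each core, a stable log curve with a map of the given slopes to its logarithmic torus;
\item for each edge, with end half-edges $h,h'$, a section $\ell$ of the $\Glog$-torsor induced by the product of the tangent lines at $h$ and $h'$;
\item for each segment, a monomial $\lambda x^v$ of the given slope;
\item a section $t$ of $\Glog$.
\end{itemize}
On an edge the two coordinates are related by $xx'=\ell$, so the leading term at $h'$ is also a monomial in $x$. Let $P_\Gamma\subset Q_\Gamma$ be the locus where $(\lambda,\lambda')\in W_{\log}$ for every orbit. The group $\Gm$ acts on both spaces through $t$ alone.

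The map on a core is determined by its rubber class and by its leading term at one half-edge. So $Q_\Gamma$ is the pull-back, to the product of the rubber spaces, of a torsor $Q(\mathbf L,\mathbf K)\to B_\Gamma$ as in Lemma \ref{lem:scaling}. The bundles $\mathbf K$ come from the edges. The bundles $\mathbf L$ are powers of tangent lines whose exponents are coordinates of slopes. Passing from $\Gamma$ to $d\Gamma$ therefore replaces $(\mathbf L,\mathbf K)$ by $(\mathbf L^{\otimes d},\mathbf K)$.

We define $\vir{P_\Gamma}$ by Gysin pull-back along the subvarieties $W$. Each $W$ is invariant under the cocharacter $(v,v')$. Its class is thus represented by a piecewise polynomial on the tropicalization of the quotient torus. We fix one such representative, and use it for all multiples of $(v,v')$. If $\Phi_W$ is the product of their pull-backs, then
\begin{equation}\label{eq:classP}
\vir{P_\Gamma}=\Phi_W\cap\vir{Q_\Gamma}
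\end{equation}
on any sufficiently fine subdivision of $Q_\Gamma$.

\subsection{The fixed loci}
A point of the tropicalization $\Sigma(P_\Gamma)$ consists of a real number $t$, a tropical map for each core, a length for each edge, and a parametrized line for each segment.

\begin{defi}\label{defi:real}
A \emph{realization} of such a point, with $t>0$, is a choice of the places along each chain where one passes from a line to the next. It must give a continuous tropical map to the slice at height $t$, and satisfy the following conditions.
\begin{enumerate}
\item Each vertex, with the adjacent open pieces of chains, lies in its region \eqref{eq:regions}. These pieces have positive length, and the crossings occur on the prescribed sides.
\item Near each orbit, the projection of the chain to $N_\RR/\rho$ stays in one open cone of the fan of $D_\rho$.
\item If a nodal segment joins a lower and an upper tail of the same slope, its projection does not lie in one open cone.
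\end{enumerate}
A crossing as in Lemma \ref{lem:orbits}(1) runs along $\{\varphi_\rho=t\}$ for a length given by the tropical coordinate of $W$ at $z=c_i$. This length is positive exactly when the crossing is broken.
\end{defi}

The tropicalization of a fixed map is a realization. Indeed, (2) says that orbits lie in fibers, and (3) says that a broken crossing is not counted as two tails.

Let $\xi$ be the vector field $\partial/\partial t$ on $\Sigma(Q_\Gamma)$. Take a smooth subdivision of $\Sigma(Q_\Gamma)$, fine enough that $\Sigma(P_\Gamma)$ is a subcomplex and that the realizations have constant type and integral linear edge lengths on each open cone. From now on $Q_\Gamma$ and $P_\Gamma$ denote the resulting proper stacks.

The fixed locus of $P_\Gamma$ is the disjoint union of the closed strata $P_\sigma$, where $\sigma$ is minimal among the cones whose span contains $\xi$. Let $\mathcal S_\Gamma$ be the set of these cones, each repeated once for each of its realizations.

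\begin{prop}\label{prop:fixed}
After the corresponding subdivision, the stack of fixed maps with an identification of their diagram with $\Gamma$ is isomorphic to $\bigsqcup_{\sigma\in\mathcal S_\Gamma}P_\sigma$. The isomorphism respects the log structures and the action of $\Gm$ on them.
\end{prop}

\begin{proof}
\emph{Step 1: tropical data.} The conditions of Definition \ref{defi:real} are open. For (2), note that the span of a cone can only grow under a small displacement. So a realization over $\sigma$ extends uniquely to the cones containing $\sigma$.

Conversely, take a realization over a cone, and a face whose span contains $\xi$. A nonnegative linear function with nonzero $\xi$-derivative is positive on the interior of this face. This applies to $t$, to the gaps $|t-\varphi_\rho|$ at lower and upper vertices, and to the lengths of the nodes separating orbits from vertices. It also applies to those cone coordinates of an orbit along which the chain has nonzero slope. The positivity of these quantities is all that (1)--(3) require, so the limit over the face is a realization.

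Hence every realization over a cone whose span contains $\xi$ comes from a unique element of $\mathcal S_\Gamma$.

\emph{Step 2: from maps to the model.} Cut a family of fixed maps along its orbits, and stabilize the cores. By Lemma \ref{lem:orbits} this gives a family in $P_\Gamma$ with a realization. The construction is equivariant because the charts are invariant. So it lands in the fixed locus.

\emph{Step 3: from the model to maps.} Take a family in $P_\sigma$ over a strictly henselian base $S$. Every element of $M_S$ with nonzero $\xi$-derivative has image zero in $\O_S$. The length $\ell$ of an edge has such an element as a summand, so $\alpha(\ell)=0$. We may therefore glue the cores into a log curve, with parameter $\ell$ at each edge. We then subdivide this curve according to the realization.

On each vertex, the chart and the tropical map define a log map to the fixed component. On each orbit, the formulas in the proof of Lemma \ref{lem:orbits} define a log map to a fiber. In case (2) of that lemma, the tropical value of $z$ on the orbit has nonzero $\xi$-derivative, so $F_\rho$ does reduce to its initial term. The relations $W$ say that these maps agree at the nodes. Forgetting the free ends gives a stable log map to $\Y$.

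This construction is also equivariant, and it is inverse to that of Step 2.
\end{proof}

\subsection{Virtual classes and normal bundles}
Let $\pi$ denote the universal curve. The logarithmic virtual tangent class of $\M$ is
\[T^{\log}_{\mathfrak M_{g,n}}+\O+R\pi_*f^*T,\]
where $\O$ accounts for $t$. Let $\mathcal N_\Gamma$ be its moving part on the fixed locus.

\begin{lem}\label{lem:euler}
The fixed part of this class equals the logarithmic virtual tangent class of $P_\Gamma$. For the moving part,
\begin{equation}\label{eq:euler}
\frac1{e(\mathcal N_\Gamma)}=\pm(-1)^{|a|-\delta}\prod_{\text{free ends}}\frac1w\;\prod_{p_j\text{ nodal}}\frac1{\ev_j^*e(L)}\;\prod_{\text{nodal cores}}e\big(R\pi_*(f^*L\otimes\omega_{\log})-R\pi_*f^*L\big).
\end{equation}
Here $w$ is the degree of the tail carrying the free end, and the first sign is the same for $\Gamma$ and $d\Gamma$.
\end{lem}

\begin{proof}
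Once the free ends are marked the source is semistable, and stabilization is then log \'etale. So $T^{\log}_{\mathfrak M_{g,n}}$ equals $T^{\log}_{B_\Gamma}+\O^e$ minus the tangent lines at the free ends. These lines are moving. We compute $R\pi_*f^*T$ by the normalization sequence.

\emph{Fixed part.} A vertex with lattice $\Lambda$ contributes $\Lambda\otimes R\pi_*\O$. On an unbroken crossing $f^*T$ is trivial. On a tail of degree $w$ it has class $\O^{2r-2}+\O(w)+\O(-w)$, with weight zero at the outer end. In every case, including that of a broken crossing, $H^1$ has no fixed part, and evaluation at the two ends identifies the invariant sections with the log tangent space of $W$. So an orbit, minus its two ends, contributes minus the normal bundle of $W$. The sum is the tangent class of $P_\Gamma$.

\emph{Crossings.} The log dualizing sheaf of a crossing is trivial, and $T$ is symplectic with weight zero at both ends. By Serre duality the moving part $V$ satisfies $V^\vee=-V$. So $e(V)=(-1)^{\operatorname{rk}V^+}$, where $V^+$ is the part of positive weight. For an unbroken crossing this rank is $0$. For a broken one it is $w-(w-1)-1=0$.

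\emph{Tails.} Let $u=\pm e(L)$ be the tangent weight of the line at its nodal end. The moving weights of $H^0(\O(w))$ are $ju/w$ for $1\le j\le w$. Those of $H^1(\O(-w))$ are $-ju/w$ for $1\le j<w$. The tail contributes $(-1)^{w-1}/u$, and its nodal end contributes $e(L\oplus L^{-1})=-u^2$. The product is $(-1)^wu$.

\emph{Nodal vertices.} By Serre duality, a nodal vertex of genus $g'$ contributes
\[\frac1{e\big(R\pi_*f^*(L\oplus L^{-1})\big)}=(-1)^{1-g'+\deg f^*L}\;\frac{e\big(R\pi_*(f^*L\otimes\omega_{\log})-R\pi_*f^*L\big)}{\prod_{p}e(L|_p)},\]
where $p$ runs over its special points. For a segment the numerator is $1$.

The denominators at tails cancel the factors $u$ above, up to sign. The denominator at a free end cancels against the tangent line there, leaving $\pm1/w$. Finally, $\sum_{\text{tails}}w+\sum\deg f^*L\equiv|a|-\delta\pmod 2$, by the computation of the degrees of the $\O(\E_i)$.
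\end{proof}

By Grothendieck--Riemann--Roch, the complex in \eqref{eq:euler} has Chern character $\pi_*(c_1(\omega_{\log})\,e^{c_1(f^*L)})$. Indeed $c_1(\omega_{\log})$ vanishes on the nodes and the markings. So its Euler class is a Laurent polynomial in $\hbar$, with coefficients polynomial in the classes
\begin{equation}\label{eq:kappa}
\pi_*\big(c_1(\omega_{\log})\,f^*c_1(L)^i\big).
\end{equation}
This expression does not involve the slopes.

\subsection{The formula}
Extend each $\gamma_j$ to an equivariant class on the corresponding horizontal stratum of $\Y$. Its restriction to a fixed component is a polynomial in $\hbar$ with coefficients in the Chow ring of a toric variety. It is therefore represented by piecewise polynomials in the tropical position of the $j$-th leg. The same holds for the expansion of $1/\ev_j^*e(L)$.

Let $A_\Gamma$ be the product of these classes and of the last factor of \eqref{eq:euler}. It is defined on all of $Q_\Gamma$.

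For $\sigma\in\mathcal S_\Gamma$, let $x_1,\dots,x_m$ be the piecewise linear functions of the rays of $\sigma$. Let $\xi_1,\dots,\xi_m$ be their $\xi$-derivatives on $\sigma$, which are nonzero by minimality. On the stratum of $\sigma$, the class $x_i-\xi_i\hbar$ is nilpotent. For a large integer $J$, put
\[\Theta_\Gamma=\sum_{\sigma\in\mathcal S_\Gamma}\prod_{i}\left(1-\Big(1-\frac{x_i}{\xi_i\hbar}\Big)^{J}\right).\]
Multiplication by $\Theta_\Gamma$ restricts a class to each $P_\sigma$, divides it by $\prod x_i$, and pushes it forward again.

Let $\iota\colon Q_\Gamma\to\Mbar_{g,n}$ glue the cores along the edges and forget the free ends. With the sign of Lemma \ref{lem:euler}, put
\begin{equation}\label{eq:cont}
\Cont_\Gamma=\frac{\pm(-1)^{|a|-\delta}}{|\Aut\Gamma|\prod_{\text{free ends}}w}\;\iota_*\big(A_\Gamma\,\Theta_\Gamma\cap\vir{P_\Gamma}\big)\in\CH(\Mbar_{g,n})[\hbar^{\pm1}].
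\end{equation}

\begin{theo}\label{theo:loc}
The cycle $\gen\gamma_{g,\Delta}$ is the coefficient of $\hbar^{-1}$ in $\sum_\Gamma\Cont_\Gamma$, where $\Gamma$ runs over the diagrams of genus $g$ and degree $\Delta$. The same holds for any open and closed part of $\M$, if $\vir{P_\Gamma}$ is restricted accordingly on the strata $P_\sigma$.
\end{theo}

\begin{proof}
After a smooth subdivision, $\M$ has an equivariant perfect obstruction theory. Its virtual tangent class is the logarithmic one plus $\sum(\O(x_i)-\O)$, summed over the rays. We apply virtual localization \cite{GP}; see \cite{MoR,Gra} for the logarithmic setting.

The equivariant push-forward of $\gamma\cap\vir\M$ to $\Mbar_{g,n}$ is polynomial in $\hbar$. The fiber over $\infty$ contributes $-\gen\gamma_{g,\Delta}/\hbar$ plus a polynomial. So $\gen\gamma_{g,\Delta}$ is the coefficient of $\hbar^{-1}$ in the contribution of the fiber over $0$.

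Up to the factor $1/e(\mathcal N_\Gamma)$, the contribution of $\Gamma$ is the virtual pull-back of the localized fundamental class of the Artin fan. It is therefore unchanged by further subdivision, and we may use the subdivision of Proposition \ref{prop:fixed}.

By that proposition and Lemma \ref{lem:euler}, the fixed loci of $\M$ and of $P_\Gamma$ are the same stacks $P_\sigma$, with obstruction theories of the same $K$-theory class. So their virtual classes agree \cite{Sie}. The virtual normal bundle in $\M$ is $\mathcal N_\Gamma+\sum\O(x_i)$. Dividing by its Euler class and by $|\Aut\Gamma|$ gives \eqref{eq:cont}.
\end{proof}

\section{Multiple cover formulas}\label{sec:mcf}

\subsection{The correlator of a diagram}
We first check that $\mu_\Delta$ makes sense on the whole moduli space. If $\omega(\rho_i,v_j)\ne0$, then $z_i$ is $0$ or $\infty$ on the stratum containing $f(p_j)$, so this stratum misses $\E_i$. If $\omega(\rho_i,v_j)=0$, then $\chi^{v_j^*}$ has no zero or pole along $\E_i$. Hence $\chi^{v_j^*}$ is a section of $M^\gp$ near $f(p_j)$. So $\mu_\Delta$ is an invariant section of $M^\gp$ on $\M_g(\Y/\PP^1,d\Delta)$, for every $d$.

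On $Q_\Gamma$ we define $\mu_\Delta$ by the same expression, written in the chart of the vertex carrying $p_j$. For a core $c$, let $\mu_c$ and $\epsilon_c$ be the quantities of \eqref{eq:weil} for its slopes.

\begin{lem}\label{lem:signs}
For a diagram $\Gamma$ of degree $\Delta$, the relations $W$ imply
\[\prod_c\mu_c=(-1)^\delta\mu_\Delta,\qquad\text{and we have}\qquad\sum_c\epsilon_c\equiv\epsilon(\Delta)+\delta\pmod2 .\]
\end{lem}

\begin{proof}
Segments contribute trivially to the product and to the sum, so we may include them. We then group the half-edges by orbits and markings.

For a crossing as in Lemma \ref{lem:orbits}(1), or over $z=0$, the two half-edges cancel. For a crossing over $z=\infty$, direct substitution gives
\[\chi^{v'^*}(\lambda')=C_\rho^{\,\omega(\rho,v)}\,\chi^{v^*}(\lambda),\qquad q(v')\equiv q(v)+k_\rho\,\omega(\rho,v)\,(q(\rho)+1).\]
The same formulas compare the two charts at a marking of an upper vertex over $z=\infty$. By \eqref{eq:delta}, these terms contribute
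\[\prod_\rho C_\rho^{-\delta_\rho}=\prod_i(-c_i)^{\delta_{\rho_i}}\qquad\text{and}\qquad\sum_i\delta_{\rho_i}\,(q(\rho_i)+1).\]

Now let $v\in\ker\rho^*$ have projection $v'\in\Lambda_\rho$, and suppose $z(\lambda)=c_i$. Then
\[\chi^{v^*}(\lambda)=c_i^{b(v)}\chi^{v'^*}(\lambda'),\qquad q(v)\equiv q(v')+b(v)\,q(\rho).\]
By \eqref{eq:ai}, the tails and the markings of nodal vertices contribute
\[\prod_ic_i^{a_i-\delta_{\rho_i}}\qquad\text{and}\qquad\sum_i(a_i-\delta_{\rho_i})\,q(\rho_i).\]
Combining the two kinds of contributions gives both identities.
\end{proof}

\begin{coro}\label{coro:root}
The expression \eqref{eq:theta} defines a locally constant function with values in $\bmu_d$ on $\M_g(\Y/\PP^1,d\Delta)$, and on $P_\Gamma$ for every diagram $\Gamma$ of degree $d\Delta$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:signs} and \eqref{eq:weil}, we have $\mu_\Delta^d=\mu_{d\Delta}=(-1)^{d\epsilon(\Delta)}$ at every point of $P_\Gamma$. So $\theta^d=1$ there, and in particular at every fixed map over $0$.

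Any point over $t\ne\infty$ has such a fixed map in the closure of its orbit. The section $\mu_\Delta$ is a unit near that fixed map and is invariant, so it takes the same value at the given point. The fiber over $\infty$ is isomorphic to the fiber over $1$.
\end{proof}

For a diagram $\Gamma$ of degree $d\Delta$, define $\Cont^\theta_\Gamma$ by replacing $P_\Gamma$ in \eqref{eq:cont} with its part $P^\theta_\Gamma$ of correlator $\theta$. In the next two propositions $\eta$ is a faithful character of $\bmu_d$.

\subsection{Diagrams which are not divisible}

\begin{prop}\label{prop:vanish}
Let $\Gamma$ have degree $d\Delta$, and suppose that one of its slopes is not divisible by $d$. Then $\sum_\theta\eta(\theta)\Cont^\theta_\Gamma=0$.
\end{prop}

\begin{proof}
The slopes at the markings are divisible by $d$. So the given slope $v_h\in\Lambda$ is at one end of an orbit. Since $\Lambda$ is unimodular, there is a cocharacter $y\in\Lambda$ with $m=\omega(v_h,y)\not\equiv0\pmod d$.

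For $u\in\Gm$, translate the subvariety $W$ of this orbit by $y(u^d)$ in the factor of $h$. This does not change its tropicalization. We obtain a family of equivariant virtual cycles $P_u\subset Q_\Gamma$, with $P_u=P_\Gamma$ whenever $u^d=1$.

On $P_u$, the first identity of Lemma \ref{lem:signs} acquires a factor $u^{\pm dm}$. Hence $\theta u^{\mp m}$ takes values in $\bmu_d$ and is locally constant on the total space of the family. Comparing the fibers over $1$ and over $\zeta\in\bmu_d$ gives
\[\vir{P^\theta_\Gamma}=\vir{P_\Gamma^{\theta\zeta^m}}\quad\text{in }\CH^{\Gm}_*(Q_\Gamma).\]
For $\zeta$ primitive we have $\eta(\zeta^m)\ne1$. So $\sum_\theta\eta(\theta)\vir{P_\Gamma^\theta}=0$. The classes $A_\Gamma$ and $\Theta_\Gamma$ are defined on $Q_\Gamma$, so the proposition follows.
\end{proof}

\subsection{Divisible diagrams}
If all slopes of a diagram of degree $d\Delta$ are divisible by $d$, then by \eqref{eq:delta} and \eqref{eq:ai} it equals $d\Gamma$ for a unique diagram $\Gamma$ of degree $\Delta$.

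\begin{prop}\label{prop:scale}
For a diagram $\Gamma$ of degree $\Delta$, we have $\sum_\theta\eta(\theta)\Cont^\theta_{d\Gamma}=\Psi^d\,\Cont_\Gamma$.
\end{prop}

\begin{proof}
The quantities $|a|$, $\delta$, $\epsilon_c$ and $\mu_c$ below are those of $\Gamma$.

\emph{Step 1: signs.} The relations $W$ are the same for $\Gamma$ and $d\Gamma$, so Lemma \ref{lem:signs} holds on $P_{d\Gamma}$. The correlator of a core of $d\Gamma$ is $\theta_c=(-1)^{d\epsilon_c}\mu_c$. Substituting in \eqref{eq:theta} gives
\[\theta=\varsigma\prod_c\theta_c,\qquad\varsigma=(-1)^{(d-1)(|a|-\delta)}.\]
If $\varsigma=-1$, then $d$ is even and $\eta(-1)=-1$. So $\eta(\varsigma)=\varsigma$ in all cases.

The numerical factor in \eqref{eq:cont} for $d\Gamma$ is $\varsigma\,d^{-f}$ times the factor for $\Gamma$. The two signs $\varsigma$ cancel. It remains to prove
\begin{equation}\label{eq:goal}
\sum_{(\theta_c)}\prod_c\eta(\theta_c)\;\iota_*\big(A_{d\Gamma}\Theta_{d\Gamma}\cap\vir{P_{d\Gamma}^{(\theta_c)}}\big)=d^{f}\,\Psi^d\,\iota_*\big(A_\Gamma\Theta_\Gamma\cap\vir{P_\Gamma}\big).
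\end{equation}

\emph{Step 2: reduction to piecewise polynomials.} By linearity, consider a term of $A_\Gamma$ containing $m$ of the classes \eqref{eq:kappa}. Add one interior marking to the relevant core for each of them. The product of these classes is then the push-forward of $m$ evaluation classes times a class $K$ of codimension $m$. Here $K$ is a product of pull-backs of $c_1(\omega_{\log})$. It lives on the enlarged base $B$ and does not depend on the slopes.

Let $\Phi$ be the product of $\Phi_W$, $\Theta_\Gamma$ and all the evaluation classes. By \eqref{eq:classP}, the term under consideration for $\Gamma$ is
\[\jmath_*\Big(K\cdot p_*\Phi\cdot\prod_c\DR(\bv_c)\Big),\]
where $\jmath\colon B\to\Mbar_{g,n}$ glues $e$ pairs of markings and forgets $f+m$ markings. Define $\Phi'$ in the same way for $d\Gamma$.

By Corollary \ref{coro:toric}, the corresponding term on the left of \eqref{eq:goal} is
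\begin{equation}\label{eq:left}
\jmath_*\Big(K\cdot p_*\Phi'\cdot\Psi^d\prod_c\DR(\bv_c)\Big).
\end{equation}

\emph{Step 3: comparison of $\Phi$ and $\Phi'$.} In \eqref{eq:left}, only the values of $\Phi'$ over the tropical rubber locus of the slopes $\bv_c$ matter. Over this locus the map
\[(\tau,y,\ell,t)\longmapsto(d\tau,y,d\ell,t)\]
identifies $\Sigma(Q_{d\Gamma})$ with $\Sigma(Q_\Gamma)$. It divides the slopes by $d$ and multiplies the lengths by $d$, so it does not move the image of the tropical curve.

It therefore preserves $\Phi_W$ and the evaluation classes. It also preserves $\xi$ and the realizations. Choose the subdivision for $d\Gamma$ so that this locus is a subcomplex, and use the induced subdivision for $\Gamma$. The ratios $x_i/\xi_i$ do not depend on the lattice, so $\Theta_{d\Gamma}$ restricts to $\Theta_\Gamma$ if we use the same $J$. We may thus replace $\Phi'$ by $\Phi^{(d)}$ in \eqref{eq:left}.

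\emph{Step 4: the exponent.} By Lemma \ref{lem:scaling}, the expression \eqref{eq:left} equals
\[d^e\,\jmath_*\Big(K\cdot\Psi^d\big(p_*\Phi\cdot\prod_c\DR(\bv_c)\big)\Big).\]
The operator $\jmath_*(K\cdot{-})$ raises codimension by $m+(e-f-m)=e-f$. Moving $\Psi^d$ in front of it therefore costs a factor $d^{f-e}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Multiple cover formula for symplectic cluster pairs}

\begin{theo}\label{theo:main}
Let $(Y,D)$ be a symplectic cluster pair of dimension $2r$, let $\gamma$ be an insertion, and put $k=2r(g-1)+\deg\gamma$. For every $d\geq 1$ and every faithful character $\eta$ of $\bmu_d$,
\begin{equation}\label{eq:main}
\sum_{\theta\in\bmu_d}\eta(\theta)\,\gen\gamma^\theta_{g,d\Delta}=d^k\,\gen\gamma_{g,\Delta}.
\end{equation}
The cycle $\gen\gamma^\theta_{g,d\Delta}$ depends only on the order of $\theta$, and
\[\gen{\gamma}^\theta_{g,d\Delta}=\sum_{l\mid d,\ \theta^{d/l}=1} l^{\,k}\,\gen{\gamma}^{\prim}_{g,(d/l)\Delta}\quad\text{in }\CH^k(\Mbar_{g,n}).\]
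\end{theo}

\begin{proof}
Apply Theorem \ref{theo:loc} to each correlated part in degree $d\Delta$, and sum with the weights $\eta(\theta)$. By Proposition \ref{prop:vanish}, only the diagrams $d\Gamma$ remain. By Proposition \ref{prop:scale}, they give $\Psi^d\sum_\Gamma\Cont_\Gamma$. Taking the coefficient of $\hbar^{-1}$ proves \eqref{eq:main}.

Now let $m\mid d$. A character of $\bmu_d$ of order $m$ has the form $\theta\mapsto\eta(\theta^{d/m})$, with $\eta$ faithful on $\bmu_m$. By \eqref{eq:theta}, $\theta^{d/m}$ is the correlator obtained by viewing $d\Delta$ as $m$ times $(d/m)\Delta$. So \eqref{eq:main}, applied to the degree $(d/m)\Delta$, gives the hypothesis of Lemma \ref{lem:fourier}.
\end{proof}

\begin{coro}\label{coro:taut}
Each $\gen\gamma^\theta_{g,d\Delta}$ is an explicit rational combination of the cycles $\gen\gamma_{g,l\Delta}$ with $l\mid d$. It lies in the tautological subring of $\CH(\Mbar_{g,n})$.
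\end{coro}

\begin{proof}
The first claim is the recursion in the proof of Lemma \ref{lem:fourier}. By Theorem \ref{theo:loc} and Step 2 of Proposition \ref{prop:scale}, each $\gen\gamma_{g,l\Delta}$ is a sum of push-forwards of products of $\psi$-classes, piecewise polynomials and logarithmic double ramification cycles. Such push-forwards are tautological \cite{HS,MR}.
\end{proof}

\subsection{Multiple cover formula for Looijenga pairs}
After corner blow-ups, a Looijenga pair has a toric model \cite[Proposition 1.3]{GHK}. It is then obtained as in Section \ref{sec:setting} with $N=\ZZ^2$, except that some of the blown-up points may be infinitely near. We define the correlator by \eqref{eq:theta} in this model.

\begin{theo}\label{theo:looijenga}
Theorem \ref{theo:main} and Corollary \ref{coro:taut} hold for every Looijenga pair, with $k=2g-2+\deg\gamma$.
\end{theo}

\begin{proof}
Corner blow-ups are log modifications and do not change the cycles \cite{AW}. So we may assume that the fan satisfies the conditions of Section \ref{sec:setting}. Varying the $c_i$ gives a log smooth family whose general member has distinct blown-up points. The correlator is defined on the whole family, and $\theta^d=1$ there: the proof of Corollary \ref{coro:root} uses only Weil reciprocity, and applies to iterated blow-ups as well. The correlated cycles are therefore constant in the family, and Theorem \ref{theo:main} applies.
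\end{proof}

\begin{rem}
The correlator has an intrinsic description. Suppose that $\Delta$ has class $\beta$ and contact orders $w_j$, and that the contact points $x_j$ are smooth points of $D$. The period computation of \cite[Section 2]{GHKm} gives, up to inversion,
\[\theta=(-1)^{(d-1)\,\beta\cdot D}\cdot\Big[\O_Y(\beta)|_D\otimes\O_D\big(-\textstyle\sum w_jx_j\big)\Big]\in\operatorname{Pic}^0(D)\simeq\CC^* .\]
The bracket is the correlator proposed in \cite{BCUK} for a smooth divisor, where a correction by a sign is anticipated.
\end{rem}

\subsection{Illustration}
Take $\PP^2$ relative to a nodal cubic, and rational curves of degree $d$ with one contact point. Adding two interior markings and using the divisor equation extends Theorem \ref{theo:looijenga} to this case, with $k=-2$. The uncorrelated invariants are $\frac1{d^2}\binom{4d-1}{d}$ \cite{vGNS}. The theorem splits them as follows.

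\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}\hline
$d$ & total & $\theta=1$ & each primitive $\theta$\\\hline
$1$ & $3$ & $3$ & $3$\\
$2$ & $21/4$ & $3$ & $9/4$\\
$3$ & $55/3$ & $19/3$ & $6$\\\hline
\end{tabular}
\end{center}

The row $d=2$ tests the sign in \eqref{eq:theta}. The double covers of the three flex lines have $\theta=-1$, and each contributes $3/4$ \cite[Proposition 6.1]{GPS}. The three smooth conics with sixfold contact have $\theta=1$.

\end{document}
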